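\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb, mathrsfs}
\usepackage{enumerate}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\lieu}{{\mathfrak u}}
\newcommand{\liev}{{\mathfrak v}}
\newcommand{\liek}{{\mathfrak k}}
\newcommand{\liep}{{\mathfrak p}}
\newcommand{\lieq}{{\mathfrak q}}
\newcommand{\lies}{{\mathfrak s}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hess}{\operatorname{Hess}}

\title[Fixed points and dimension bounds]{Fixed points and dimension bounds for algebraic crystallographic actions}
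\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let a subgroup $\Gamma$ of a real algebraic group $G$ act properly discontinuously on a contractible algebraic $G$-manifold $X$. We prove that if the action is cocompact, then a maximal reductive subgroup of $G$ has a fixed point. The standing hypothesis of the generalized Auslander conjecture is therefore automatic. We also bound the dimension of $\Gamma$ modulo its polycyclic radical by a linear expression in the dimensions of the irreducible pieces of the tangent representation of a Levi factor. The bound holds in every real rank and for every unipotent radical. It implies the conjecture when these pieces are orthogonal of signature $(p,q)$ with $p>4q$.
\end{abstract}
\maketitle

\section{Introduction}

By Bieberbach's first theorem, a discrete cocompact group of Euclidean isometries is virtually abelian. Auslander's conjecture \cite{Aus} predicts the affine counterpart: a group acting properly discontinuously and cocompactly on $\R^n$ by affine maps should be virtually polycyclic. Cocompactness cannot be dropped, since Margulis \cite{Mar} found proper affine actions of free groups on $\R^3$. The conjecture was proved in dimension three by Fried and Goldman \cite{FG} and up to dimension six by Abels, Margulis and Soifer \cite{AMS6}. In higher dimensions it is known under conditions on the linear part, for instance when the simple factors of the Zariski closure have real rank at most one (see \cite{Soi}, \cite{Tom}) or when a form of signature $(n-2,2)$ is preserved (see \cite{AMS2}).

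The same problem has been posed for affine maps of nilpotent Lie groups and for polynomial maps of bounded degree. Dekimpe and Petrosyan \cite{DP} brought these versions together in the following notion.

\begin{definition}{\normalfont
Let a real algebraic group $G$ act algebraically on a contractible algebraic manifold $X$. A subgroup $\Gamma$ of $G$ is an {\it algebraic crystallographic group} if its action on $X$ is properly discontinuous and cocompact.}
\end{definition}

They asked the following question, which Tomanov \cite{Tom} states as a conjecture.

\medskip

\noindent{\it Question}: Suppose a maximal reductive subgroup of $G$ has a fixed point in $X$. Is every algebraic crystallographic subgroup of $G$ virtually polycyclic?

\medskip

The fixed point hypothesis is used throughout \cite{DP}. It looks indispensable, because cocompact lattices in semisimple groups act on contractible symmetric spaces. But a symmetric space of noncompact type is only one component of the real locus of a homogeneous variety, and our first result shows that this defect cannot be repaired.

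\begin{thma}[Theorem \ref{thm: fixed}] {\normalfont Let $G$ act algebraically on a contractible algebraic manifold $X$. If $G$ contains an algebraic crystallographic group, then a maximal reductive subgroup of $G$ fixes a point of $X$, and the unipotent radical of $G$ acts transitively on $X$.}
\end{thma}

So a positive answer to the Question would characterize the virtually polycyclic groups among {\it all} algebraic crystallographic groups. Also, the hypothesis can be deleted from the cocompact results of \cite{DP} (see Corollary \ref{cor: DP}).

Next, we turn to the structure of $\Gamma$. Suppose that $\Gamma$ is Zariski dense in $G$ and that a maximal reductive subgroup $H$ fixes $x_0$. Let $S$ be the connected normal subgroup of $H$ generated by its noncompact simple factors. As an $S$-module,
$$T=T_{x_0}X\cong T^S\oplus\bigoplus_W W^{a_W},$$
where $W$ runs over pairwise non-isomorphic nontrivial irreducible modules and $a_W\geq 1$. The rank one results in \cite{DP} and \cite{Tom} rest on the fact that $\Gamma$, modulo its radical, acts properly on the symmetric space of $S$. For the classical groups of higher rank, the dimension of that space is quadratic in the dimension of the standard module. We replace it by a linear quantity. Put
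$$\beta(W)=(a_W+1)(\dim W-1).$$
If $W$ carries an $S$-invariant quadratic form of signature $(p,q)$, we may take instead $\beta(W)=(4a_W+1)q$.

\begin{thmb}[Theorem \ref{thm: dim}] {\normalfont In this situation, suppose $\Gamma$ is finitely generated and acts properly discontinuously on $X$. Then $\Gamma$ has normal subgroups $\Gamma_1\leq\Gamma'$ such that $\Gamma'$ has finite index, $\Gamma_1$ is polycyclic, and $\Gamma'/\Gamma_1$ has a classifying space of dimension at most $\sum_W\beta(W)$.}
\end{thmb}

The bound involves neither $\dim T^S$ nor the unipotent radical, and the action need not be cocompact. Together with Theorem A, it gives the following.

\begin{thmc}[Theorem \ref{thm: cryst}] {\normalfont Let $\Gamma$ be an algebraic crystallographic group, and define $S$ and $T$ from its Zariski closure.
\begin{enumerate}[(a)]
\item $\Gamma$ has a polycyclic normal subgroup of Hirsch length at least
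$$\dim T^S+\sum_W a_W-\sum_W(\dim W-1).$$
\item If every $W$ carries an invariant quadratic form of signature $(p,q)$ with $p>4q$, then $\Gamma$ is virtually polycyclic.
\end{enumerate}}
\end{thmc}

Part (b) allows any number of factors $\mathrm{SO}(p,q)$, $\mathrm{SU}(p,q)$ and $\mathrm{Sp}(p,q)$ with $p>4q$, acting through their standard modules with any multiplicities. For comparison, \cite{AMS2} excludes proper affine actions on $\R^{p,q}$ whose linear part is Zariski dense in $\mathrm{SO}(p,q)$, $|p-q|\geq 2$. Choi \cite{Choi} obtains dimension bounds when the linear part is Anosov.

We stress that we do not answer the Question in general. Theorem C(b) does not reach $\mathrm{SO}(p+1,p)$, the linear part of the proper actions of Margulis type, nor $\mathrm{SL}_m(\R)$.

Theorem A combines Smith theory with a cohomological dimension argument of Kobayashi \cite{Kob}. The proof of Theorem B has two halves. First, properness on $X$ bounds the growth of $\Gamma$ in the symmetric space of $S$. This is a form of Ruelle's inequality \cite{Rue}, combined with transversality arguments of the kind used in \cite{AMS1} and \cite{Qui}. Second, slow growth bounds the Morse index of a Poincar\'e series. Kapovich \cite{Kap} bounded homological dimension by growth in real hyperbolic space, and the Morse theoretic approach is due to Connell, McReynolds and Wang \cite{CMW1}, \cite{CMW2}. What makes our estimate linear is a trace inequality, Lemma \ref{lem: clifford}.

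\section{Crystallographic and Proper Actions}

We follow the conventions of \cite{DP}. An algebraic manifold is a nonsingular real affine variety in the sense of \cite{BCR}, and an algebraic action is one given by a regular map. We write $G^0$ for the identity component of $G$ in the usual topology. When passing to quotients, we do not distinguish a real algebraic group from its open subgroups of finite index.

We start with the two lemmas needed for Theorem A. Call a space {\it acyclic} if it has the $\Z/2$-homology of a point.

\begin{lemma}\label{lem: torus} {\normalfont If $A=(\R^*)^r$ acts algebraically on an acyclic real algebraic set $Z$, then the fixed set $Z^A$ is acyclic. In particular, it is not empty.}
\end{lemma}

\begin{proof} By induction, we may assume $r=1$. By Smith's theorem (see Chapter III of \cite{Bre}), the fixed set $Z_1$ of $-1$ is acyclic. We show that the action on $Z_1$ has the form $t\cdot x=t^2*x$ for another algebraic action $*$ of $\R^*$.

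Write $t\cdot x=P(t,x)/Q(t,x)$ with polynomials $P$ and $Q$, where $Q$ has no zero on $\R^*\times Z_1$. Multiply both by $Q(-t,x)$ and keep the part that is even in $t$. Since $t\cdot x=(-t)\cdot x$, this gives
$$t\cdot x=c_x(t^2),\qquad c_x(s)=P_1(s,x)/Q_1(s,x),$$
with polynomials $P_1$, $Q_1$ such that $Q_1(s,x)\neq 0$ for $s>0$ and $x\in Z_1$. As $Z_1$ is Zariski closed, the rational curve $c_x$ stays in $Z_1$ wherever it is defined. The identity $c_x(ss')=c_{c_x(s)}(s')$ holds for $s,s'>0$, hence also as an identity of rational functions. Given $(s_0,x_0)\in\R^*\times Z_1$, choose $s_1$ with the sign of $s_0$ and $Q_1(s_1,x_0)\neq 0$. Then
$$c_x(s)=c_{c_x(s_1)}(s/s_1),$$
and the right side is regular at $(s_0,x_0)$ because $s_0/s_1>0$. So $s*x=c_x(s)$ is a regular map $\R^*\times Z_1\to Z_1$, and it is an action.

Repeating the construction, we get acyclic algebraic sets $Z\supseteq Z_1\supseteq Z_2\supseteq\cdots$, all containing $Z^A$. This chain stabilizes at some $Z_\infty$. For $x\in Z_\infty$, the map $t\mapsto t\cdot x$ is a rational function of $t^{2^k}$ for every $k$, so it is constant. Thus $Z^A=Z_\infty$.
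\end{proof}

\begin{lemma}\label{lem: transitive} {\normalfont Suppose $G$ contains a crystallographic group of $X$. Then $G^0$ acts transitively on $X$, and each isotropy group contains a maximal compact subgroup of $G^0$.}
\end{lemma}

\begin{proof} A crystallographic group $\Gamma$ is finitely generated \cite[Lemma 2.2]{DP}. By Selberg's lemma, we may assume that it is torsion-free and lies in $G^0$. Then $\Gamma\backslash X$ is a closed aspherical manifold of dimension $n=\dim X$.

Let $O=G^0/L$ be an orbit. The group $L$ has finitely many components. By \cite{Mos}, $O$ is homotopy equivalent to the closed connected manifold $K/K_L$, where $K_L\leq K$ are maximal compact subgroups of $L$ and $G^0$. Let $k=\dim K/K_L$. The group $\Gamma$ acts freely and properly discontinuously on $O$, so there is a spectral sequence
$$E^2_{ij}=H_i(\Gamma;H_j(O;\Z/2))\Longrightarrow H_{i+j}(\Gamma\backslash O;\Z/2).$$
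Here $E^2_{ij}=0$ if $i>n$ or $j>k$, and $E^2_{nk}=\Z/2$. This term survives, whence $n+k\leq\dim O\leq n$. Thus $K_L=K$ and $O$ is open. As all orbits are open and $X$ is connected, there is only one.
\end{proof}

We now prepare for Theorem B. Let $G=UH$, with $U$ the unipotent radical and $H$ a maximal reductive subgroup, and let $S\leq H$ be as in the introduction. Fix a Cartan decomposition $\liek\oplus\liep$ of the Lie algebra of $S$, let $Y=S/K$ be the symmetric space, and let $o$ be its base point. There is a natural homomorphism $\pi:G^0\to\Ad(S)$, through which $G^0$ acts on $Y$.

\begin{definition}{\normalfont An action of $\Gamma\leq G^0$ on $X$ is {\it reduced} if the following hold.
\begin{enumerate}[(i)]
\item $G$ acts faithfully on $X$, the group $H$ fixes a point $x_0$, and $X=Ux_0$.
\item $\Gamma$ is torsion-free, Zariski dense in $G$, and acts properly discontinuously on $X$.
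\item $\pi$ maps $\Gamma$ isomorphically onto a discrete subgroup of $\Ad(S)$.
\end{enumerate}}
\end{definition}

The next lemma is essentially in \cite{DP} and \cite{Tom}, where it is stated for cocompact actions.

\begin{lemma}\label{lem: reduce} {\normalfont Under the hypotheses of Theorem B, there are normal subgroups $\Gamma_1\leq\Gamma'$ of $\Gamma$, with $\Gamma'$ of finite index and $\Gamma_1$ polycyclic, such that $\Gamma'/\Gamma_1$ has a reduced action on a quotient $\bar X$ of $Ux_0$. The tangent space of $\bar X$ at the image of $x_0$ is an $S$-module quotient of a submodule of $T$. If $\Gamma$ acts cocompactly on $X$, then $\Gamma'/\Gamma_1$ acts cocompactly on $\bar X$.}
\end{lemma}

\begin{proof} Let $\Gamma'\leq\Gamma\cap G^0$ be a neat normal subgroup of finite index in $\Gamma$ \cite[Theorem 6.11]{Rag}. Images of neat groups under algebraic homomorphisms are torsion-free, and subgroups of neat groups have Zariski connected closure. Replace $G$ by the closure of $\Gamma'$, and let $\Gamma_1$ be the intersection of $\Gamma'$ with the radical of $G$. This is the largest solvable normal subgroup of $\Gamma'$, and it is polycyclic because it is discrete. Its Zariski closure $G_1=U_1H_1$ is normal in $G$; here $U_1=G_1\cap U$ and $H_1=G_1\cap H$. Let $\bar X$ be the space of $G_1$-orbits in $Ux_0$.

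By \cite[Lemma 2.6]{DP}, $G_1=\Gamma_1CH_1$ for a compact set $C$. Since $H_1$ centralizes $U/U_1$, we have $U=U_1Z$, where $Z$ is the centralizer of $H_1$ in $U$. So any compact set $B\subseteq Ux_0$ lies in $U_1C'x_0$ for a compact set $C'\subseteq Z$, and
$$G_1B\subseteq G_1C'x_0=\Gamma_1CH_1C'x_0=\Gamma_1CC'x_0.$$
Hence the elements $\gamma$ with $\gamma B\cap G_1B\neq\emptyset$ lie in finitely many cosets of $\Gamma_1$. Thus $\Gamma'/\Gamma_1$ acts properly discontinuously on $\bar X$. It is torsion-free, so it embeds in the quotient $\bar G$ of $G$ that acts faithfully on $\bar X$. Having no nontrivial solvable normal subgroup, it meets the radical of $\bar G$ trivially. By Auslander's theorem \cite[Theorem 8.24]{Rag} and Zariski density, its image modulo the radical is discrete. Dividing further by the center and the compact factors gives (iii). The remaining assertions are clear, since $Ux_0$ is closed in $X$ \cite[Lemma 2.4]{DP}.
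\end{proof}

{\it Until the end of this section, the action of $\Gamma$ on $X$ is reduced.} We need coordinates on $X$. Let $\lieu$ and $\liev$ be the Lie algebras of $U$ and $U_{x_0}$, and put $\lieu_i=\liev+C^i\lieu$, where $C^i\lieu$ is the lower central series. Then $\lieu_{i+1}$ is an ideal of $\lieu_i$ with abelian quotient. Choose an $H$-invariant complement $T_i$ to $\lieu_{i+1}$ in $\lieu_i$. The map
$$(x_1,\dots,x_c)\mapsto\exp(x_1)\cdots\exp(x_c)\,x_0$$
identifies $T=T_1\oplus\cdots\oplus T_c$ with $X$. In these coordinates $g=uh\in UH$ acts by
\begin{equation}\label{eq: triangular}
(gx)_i=hx_i+p_{g,i}(x_1,\dots,x_{i-1}),
\end{equation}
where the $p_{g,i}$ are polynomials of bounded degree. In particular, $g$ has constant Jacobian $\det h$, and $H$ acts faithfully on $T$.

Give $T$ an inner product for which $K$ acts orthogonally and $\liep$ symmetrically. For $s\in S$, let
$$J(s)=\max_j\|\Lambda^js\|$$
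be the product of those singular values of $s$ on $T$ which exceed $1$. This function is submultiplicative, satisfies $J(s^{-1})=J(s)$, and descends to $\Ad(S)$. Since $S$ acts faithfully, $\log J(s)$ is comparable to $d(o,so)$. We write $J(\gamma)=J(\pi(\gamma))$ for $\gamma\in\Gamma$, and $J(so,s'o)=J(s^{-1}s')$.

For a finitely supported probability measure $\mu$ on $\Gamma$, let $H(\mu)$ be its Shannon entropy. We recall two facts from \cite{KV}. The differences $H(\mu^{*(m+1)})-H(\mu^{*m})$ converge to a limit $h(\mu)$. And any sets $F_m$ with $\mu^{*m}(F_m)\geq 1/2$ satisfy $\liminf\frac1m\log|F_m|\geq h(\mu)$.

\begin{lemma}\label{lem: ruelle} {\normalfont Suppose $\int\chi\,d\mu=0$ for every homomorphism $\chi:\Gamma\to\R$. Then $h(\mu)\leq\int\log J\,d\mu$.}
\end{lemma}

\begin{proof} Let $g_1,g_2,\dots$ be independent with law $\mu$, and let $h_k\in H^0$ be the reductive part of $g_k$. The group $H^0$ is the product of $S$, a central split torus and a compact normal subgroup. By hypothesis, the component of $h_k\cdots h_1$ in the split torus has no drift. So the Lyapunov exponents of $h_k\cdots h_1$ on $T$ are those of its component in $S$. Their sum is zero, and by submultiplicativity the sum $\Lambda$ of the positive ones is at most $\int\log J\,d\mu$.

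Fix $\delta>0$, and write $B(r)$ for the ball of radius $r$ about the origin of $T=X$. We claim that almost surely there is a constant $C$ with the following property. For every $m$, there is a Borel set $E\subseteq B(C)$ such that
\begin{equation}\label{eq: slow}
\vol E\geq C^{-1}e^{-\Lambda m},\qquad |g_k\cdots g_1x|\leq Ce^{\delta k}\quad\text{for all }x\in E,\ k\leq m.
\end{equation}

We choose the coordinates $x_1,\dots,x_c$ of $x$ in turn. Suppose $x_1,\dots,x_{i-1}$ have been chosen so that the first $i-1$ coordinates of $g_k\cdots g_1x$ grow at an arbitrarily small exponential rate. By (\ref{eq: triangular}), the $i$-th coordinate $y_k$ satisfies
$$y_k=h_ky_{k-1}+b_k,\qquad |b_k|\leq C_1e^{\varepsilon k},$$
where $b_k$ depends only on the earlier choices and $\varepsilon$ is as small as we like. We take $2\varepsilon$ below every positive exponent. Let $\Phi_k$ be the restriction of $h_k\cdots h_1$ to $T_i$. By Oseledets' theorem, $T_i$ has a basis $e_j$, with dual basis $e_j^*$ and exponents $\lambda_j$, such that
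$$|\Phi_ke_j|\leq C_1e^{(\lambda_j+\varepsilon)k},\qquad\|e_j^*\circ\Phi_k^{-1}\|\leq C_1e^{(-\lambda_j+\varepsilon)k}.$$
(The second estimate follows from the first by Cramer's rule, as $\det\Phi_k$ grows at the rate $\sum\lambda_j$.) If $x_i=\sum c_je_j$, then
$$y_k=\sum_j\Big(c_j+\sum_{l\leq k}e_j^*\Phi_l^{-1}b_l\Big)\Phi_ke_j.$$
For $\lambda_j\leq 0$, let $c_j$ range over $[0,1]$. For $\lambda_j>0$, let $c_j+\sum_{l\leq m}e_j^*\Phi_l^{-1}b_l$ range over $[0,e^{-\lambda_jm}]$. Summing geometric series gives $|y_k|\leq C_2e^{4\varepsilon k}$ for $0\leq k\leq m$, with $C_2$ independent of $m$. The admissible $x_i$ fill a parallelepiped whose volume is a constant times $\prod_{\lambda_j>0}e^{-\lambda_jm}$. The claim follows by induction on $i$ and Fubini's theorem.

Now fix $C$ so large that, with probability at least $1/2$, we have (\ref{eq: slow}) and $|\det(h_m\cdots h_1)|\geq C^{-1}e^{-\delta m}$ for all $m$. Let $F_m$ be the set of values of $g_m\cdots g_1$ on this event. Each $\gamma\in F_m$ satisfies
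$$\vol\big(\gamma B(C)\cap B(Ce^{\delta m})\big)\geq C^{-2}e^{-(\Lambda+\delta)m}.$$
Because the action is properly discontinuous, the sets $\gamma B(C)$, $\gamma\in\Gamma$, have bounded multiplicity. Comparing volumes, we find $|F_m|\leq C_3e^{(\Lambda+(n+1)\delta)m}$, where $n=\dim X$. Hence $h(\mu)\leq\Lambda+(n+1)\delta$, and $\delta$ was arbitrary.
\end{proof}

\begin{lemma}\label{lem: growth} {\normalfont For each $\varepsilon>0$ there is a constant $C$ such that, for all $t\geq0$ and $y\in Y$,
\begin{enumerate}[(a)]
\item $\#\{\gamma\in\Gamma\;|\;J(\gamma)\leq e^t\}\leq Ce^{(1+\varepsilon)t}$;
\item $\#\{\gamma\in\Gamma\;|\;J(y,\gamma o)\leq e^t\}\leq Ce^{2(1+\varepsilon)t}$.
\end{enumerate}}
\end{lemma}

\begin{proof} If $\gamma$ and $\gamma'$ lie in the set in (b), then $J(\gamma^{-1}\gamma')\leq e^{2t}$. So (b) follows from (a).

To prove (a), let $P$ and $P^-$ be opposite minimal parabolic subgroups of $\Ad(S)$, let $N^-$ be the unipotent radical of $P^-$, and let $\mathscr F=\Ad(S)/P$ be the flag variety. For $\xi,\eta\in\mathscr F$, the elements $g$ for which $g\xi$ is not opposite to $\eta$ form the zero set of a nonzero matrix coefficient of one fixed representation. Let $D$ be the dimension of the space of all its matrix coefficients, and let $M>D$ be large. By Zariski density, there are $f_1,\dots,f_M\in\Gamma$ such that no nonzero matrix coefficient vanishes at $D$ of them. As $\mathscr F$ is compact, there is a compact set $\Omega$ of opposite pairs with the following property. If $f$ is chosen uniformly among the $2M$ elements $f_i^{\pm1}$, then for all $\xi,\eta\in\mathscr F$,
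\begin{equation}\label{eq: transverse}
(f\xi,\eta)\in\Omega\quad\text{with probability at least }1-D/M.
\end{equation}
From now on, ``bounded'' means bounded in terms of $M$ only.

For $\gamma\in\Gamma$, fix a Cartan decomposition $\pi(\gamma)=kak'$, and let $\eta(\gamma)$ be the flag stabilized by $k'^{-1}P^-k'$. Suppose $(\xi,\eta(\gamma))\in\Omega$. Then $k'\xi=uP$ for a bounded element $u\in N^-$, so that
$$\pi(\gamma)=c\,a\,c',\qquad c=k\,aua^{-1},\quad c'=u^{-1}k'.$$
Both $c$ and $c'$ are bounded, and $cP=\gamma\xi$. Let $(\tilde\gamma,\tilde\xi)$ be a second such pair, with $a^{-1}\tilde a$ bounded and $\tilde\gamma\tilde\xi=\gamma\xi$. Then $c^{-1}\tilde c$ is a bounded element of $P$, and so is $a^{-1}c^{-1}\tilde c\,a$. Hence $\pi(\gamma^{-1}\tilde\gamma)$ is bounded. As $\pi(\Gamma)$ is discrete, we conclude:
\begin{enumerate}
\item[$(*)$] when $\log a$ is confined to a unit cube and $(\xi,\eta(\gamma))\in\Omega$, the flag $\gamma\xi$ determines $\gamma$ up to a bounded number of possibilities.
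\end{enumerate}

Let $\mathscr A_0$ be the set of elements with $J(\gamma)\leq e^t$ and with $\log a$ in a given unit cube. Suppose it is not empty, and put $\mathscr A=\mathscr A_0\cup\mathscr A_0^{-1}$. Let $\mu$ be the law of $\gamma f$, where $\gamma$ is uniform in $\mathscr A$ and $f$ is as above and independent of $\gamma$. Both factors have symmetric laws, so Lemma \ref{lem: ruelle} gives $h(\mu)\leq t+C_1$.

For a lower bound, let $w$ be independent of $(\gamma,f)$ with law $\mu^{*m}$. Fix $\xi_0\in\mathscr F$ and put $\zeta=\gamma fw\xi_0$. Writing $I$ for mutual information, we have
$$H(\mu^{*(m+1)})-H(\mu^{*m})=I(\gamma,f\,;\gamma fw)\geq I(\gamma\,;\zeta)=\log|\mathscr A|-H(\gamma\,|\,\zeta).$$
By (\ref{eq: transverse}), the event $(fw\xi_0,\eta(\gamma))\in\Omega$ has probability at least $1-D/M$. On this event, $(*)$ leaves boundedly many values of $\gamma$ for each $\zeta$. Thus $H(\gamma\,|\,\zeta)\leq C_2+(D/M)\log|\mathscr A|$. Letting $m\to\infty$, we obtain
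$$(1-D/M)\log|\mathscr A|\leq t+C_1+C_2.$$
The number of cubes to be considered is polynomial in $t$. Taking $M$ large proves (a).
\end{proof}

We come to the trace inequality. All matrix norms below are Hilbert--Schmidt norms. Tensoring with a spinor module to force a rank bound is in the spirit of the Koszul flattenings of \cite{LO}.

\begin{lemma}\label{lem: clifford} {\normalfont Let $a_1,\dots,a_N$ and $x_1,\dots,x_N$ be real $r\times m$ matrices. Then
$$\Big(\sum_i\tr a_i^Tx_i\Big)^2\leq r\sum_{i,j}\Big((\tr a_i^Tx_j)^2+\tfrac12\|a_i^Tx_j-x_j^Ta_i\|^2\Big).$$}
\end{lemma}

\begin{proof} Let $c_1,\dots,c_m$ be anticommuting Hermitian involutions of $\Sigma=\C^{2^m}$. To an $r\times m$ matrix $x$, associate the map
$$\hat x:\Sigma\to\C^r\otimes\Sigma,\qquad v\mapsto\sum_{k,l}x_{kl}\,e_k\otimes c_lv.$$
Then
$$\hat a^*\hat x=\tr(a^Tx)+\sum_{l<l'}(a^Tx-x^Ta)_{ll'}\,c_lc_{l'}.$$
The operators $1$ and $c_lc_{l'}$, $l<l'$, are pairwise orthogonal, and each has squared norm $2^m$. The block matrix $\mathscr D=(\hat a_i^*\hat x_j)_{i,j}$ factors through $\C^r\otimes\Sigma$, so its rank is at most $2^mr$. The claim is now the inequality $|\tr\mathscr D|^2\leq\operatorname{rank}(\mathscr D)\,\|\mathscr D\|^2$.
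\end{proof}

We apply this to a Euclidean space $W$, in two cases.
\begin{enumerate}[(I)]
\item $\lies$ is the space of symmetric operators of trace zero. Put $\kappa=1$ and $\rho=\dim W-1$.
\item $W=W_+\oplus W_-$ with $\dim W_-=q$, and $\lies$ is the space of symmetric operators that exchange $W_+$ and $W_-$. Put $\kappa=4$ and $\rho=q$.
\end{enumerate}
Let $P$ be a random symmetric operator on $W$ with $0<P<1$. In case (II), assume that $P-\frac12\in\lies$. Consider on $\lies$ the quadratic forms
$$b(A)=\E\,(\tr AP)^2,\qquad e(A)=\E\,\tr\big(APA(1-P)\big).$$
The form $e$ is positive definite. Since $\tr(APA(1-P))=\frac12\|[A,P]\|^2+\tr(A^2P(1-P))$, we have
\begin{equation}\label{eq: commutator}
\E\,\|[A,P]\|^2\leq 2e(A).
\end{equation}
For $P$ of rank one, a bound of the following kind is known in quantum estimation \cite{GM}.

\begin{lemma}\label{lem: eigen} {\normalfont Let $\nu_k$ be the eigenvalues of $b$ with respect to $e$. Then, for every $c>0$,
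$$\sum_k\min(c\nu_k,1)\leq(1+\kappa c)\rho.$$}
\end{lemma}

\begin{proof} One checks that $\min(c\nu,1)\leq(1+\kappa c)\nu/(\kappa+\nu)$ for $\nu\geq0$. So it is enough to show that $\tau=\sum_k\nu_k/(\kappa+\nu_k)$ is at most $\rho$.

Let $B_k$ be an $e$-orthonormal basis of eigenvectors, and discard those with $\nu_k=0$. The random variables $\theta_k=\nu_k^{-1/2}\tr(B_kP)$ are orthonormal. Let $P_0\in\lies$ be the traceless part of $P$, and put
$$A_k=\frac{\sqrt{\nu_k}}{\kappa+\nu_k}\,B_k,\qquad X_k=\E\,(\theta_kP_0)\in\lies.$$
Then $\tr(A_jX_k)=\delta_{jk}\,\nu_k/(\kappa+\nu_k)$, so $\sum_k\tr(A_kX_k)=\tau$. By Bessel's inequality and (\ref{eq: commutator}), $\sum_k\|[A_j,X_k]\|^2\leq 2e(A_j)$. Therefore
\begin{equation}\label{eq: tau}
\sum_{j,k}\Big((\tr A_jX_k)^2+\frac\kappa2\|[A_j,X_k]\|^2\Big)\leq\sum_k\frac{\nu_k^2+\kappa\nu_k}{(\kappa+\nu_k)^2}=\tau.
\end{equation}

In case (I), adjoin the scalar operators $A_0=X_0=(\dim W)^{-1/2}$. Lemma \ref{lem: clifford} and (\ref{eq: tau}) give $(\tau+1)^2\leq(\dim W)(\tau+1)$, that is, $\tau\leq\rho$.

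In case (II), let $a_j,x_k:W_+\to W_-$ be the blocks of $A_j$ and $X_k$. Then $\tr A_jX_k=2\tr a_j^Tx_k$ and $\|a_j^Tx_k-x_k^Ta_j\|\leq\|[A_j,X_k]\|$. Lemma \ref{lem: clifford} with $r=q$, together with (\ref{eq: tau}), gives $\tau^2\leq q\tau$.
\end{proof}

We end this section by proving Theorem B for reduced actions.

\begin{lemma}\label{lem: morse} {\normalfont The manifold $\Gamma\backslash Y$ is homotopy equivalent to a CW-complex of dimension at most $\sum_W\beta(W)$.}
\end{lemma}

\begin{proof} On each $W$, choose an inner product for which $K$ acts orthogonally and $\liep$ symmetrically. If $\beta(W)$ is defined using a form of signature $(p,q)$, choose it compatibly with a Cartan decomposition of $\mathrm O(p,q)$ that extends that of $S$. Let $\lies_W$, $\kappa_W$ and $\rho_W$ be as in case (II) for such $W$, and as in case (I) otherwise. Then $\liep$ embeds in $\bigoplus_W\lies_W$, and
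$$\beta(W)=(1+\kappa_Wa_W)\rho_W.$$

A point $y=so$ defines the positive form $Q_y(v)=|s^{-1}v|^2$ on $W$, of determinant one. Put
$$\varphi_W(y,y')=\tfrac12\log\det\frac{Q_y+Q_{y'}}2,\qquad\varphi=\sum_Wa_W\varphi_W.$$
The function $\varphi$ is $S$-invariant. If the $e^{t_i}$ are the singular values of $s$ on $T$, then $\varphi(o,so)=\frac12\sum_i\log\cosh t_i$ and $\sum_it_i=0$. So $\varphi-\log J$ is bounded. Fix $\sigma>2$ and define
$$F(y)=\sum_{\gamma\in\Gamma}e^{-\sigma\varphi(y,\gamma o)}.$$
By Lemma \ref{lem: growth}(b), the terms with $J(y,\gamma o)\geq e^t$ have a sum that tends to zero as $t\to\infty$, uniformly in $y$. The derivatives of $\varphi(\cdot,y')$ are locally bounded, uniformly in $y'$. Hence $F$ is smooth and bounded, and $F(y)\to0$ as $d(y,\Gamma o)\to\infty$. Thus $-\log F$ is a proper function on $\Gamma\backslash Y$ that is bounded below.

Let $y$ be a critical point. After translating by an element of $S$, we may assume $Q_y=1$ on each $W$. The geodesics through $y$ are then given by $Q=e^{tA}$ with $A\in\liep$. Choose $\gamma$ at random with probability $e^{-\sigma\varphi(y,\gamma o)}/F(y)$, and put $P_W=(1+Q_{\gamma o})^{-1}$. Then $0<P_W<1$. In case (II), $P_W-\frac12$ is an odd function of $\log Q_{\gamma o}\in\lies_W$, so it lies in $\lies_W$. Differentiating $\log\det(e^{tA}+Q_{\gamma o})$ gives
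$$d\varphi_W(A)=\tfrac12\tr(AP_W),\qquad\Hess\varphi_W(A)=\tfrac12\tr\big(AP_WA(1-P_W)\big).$$
Let $b_W$ and $e_W$ be the forms on $\lies_W$ defined by $P_W$. We obtain $\Hess(-\log F)=\frac\sigma2(\mathscr E-\mathscr B)$, where $\mathscr E$ and $\mathscr B$ are the restrictions to $\liep$ of the following forms on $\bigoplus_W\lies_W$:
$$\mathscr E(A)=\sum_Wa_W\,e_W(A_W),\qquad\mathscr B(A)=\frac\sigma2\,\E\Big(\sum_Wa_W\tr(A_WP_W)\Big)^2.$$

Let $L\subseteq\liep$ be a subspace on which $\mathscr B\geq\mathscr E$. Eigenbases for the pairs $(b_W,e_W)$ combine to an $\mathscr E$-orthonormal basis of $\bigoplus_W\lies_W$. On its vectors, $\mathscr B$ takes the values $c_W\nu_{W,k}$, where $c_W=\sigma a_W/2$ and the $\nu_{W,k}$ are the eigenvalues of $b_W$ with respect to $e_W$. Let $L'$ be the span of the basis vectors with $c_W\nu_{W,k}<1$. Since $\mathscr B$ is positive semidefinite and $\mathscr B\geq\mathscr E$ on $L\cap L'$, the dimension of $L\cap L'$ is at most the trace of $\mathscr B$ on $L'$. By Lemma \ref{lem: eigen},
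\begin{align*}
\dim L&\leq\operatorname{codim}L'+\tr\big(\mathscr B|_{L'}\big)=\sum_{W,k}\min(c_W\nu_{W,k},1)\\
&\leq\sum_W\Big(1+\frac{\sigma\kappa_Wa_W}2\Big)\rho_W.
\end{align*}
For $\sigma$ close to $2$, the right side is less than $1+\sum_W\beta(W)$.

So at each critical point, the Hessian of $-\log F$ is positive definite on a subspace of codimension at most $\sum_W\beta(W)$. This property, like properness and the lower bound, survives small perturbations in the strong $C^2$ topology. Hence $\Gamma\backslash Y$ carries a proper Morse function that is bounded below and whose indices are at most $\sum_W\beta(W)$. The lemma follows from \cite[Theorem 3.5]{Mil}.
\end{proof}

\section{Main Results}

We first show that the fixed point hypothesis is automatic.

\begin{theorem}\label{thm: fixed} {\normalfont Let $G$ act algebraically on a contractible algebraic manifold $X$. If $G$ contains an algebraic crystallographic group, then a maximal reductive subgroup of $G$ fixes a point of $X$, and the unipotent radical of $G$ acts transitively on $X$.}
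\end{theorem}

\begin{proof} By Lemma \ref{lem: torus}, a maximal split torus of $G$ fixes a point $x_0$. By Lemma \ref{lem: transitive}, the isotropy group $G_{x_0}$ also contains a maximal compact subgroup of $G^0$. Let $U$ be the unipotent radical of $G$, and let $L$ be the identity component of the image of $G_{x_0}$ in the reductive group $\bar G=G^0/U$. Then $L$ contains a maximal compact subgroup $\bar K$ of $\bar G$ and the identity component of a maximal split torus.

Let $\liek\oplus\liep$ be the Cartan decomposition of the Lie algebra of $\bar G$ defined by $\bar K$. Choose an invariant form that is negative definite on $\liek$ and positive definite on $\liep$. The Lie algebra of $L$ is $\liek\oplus\lieq$ for a $\liek$-invariant subspace $\lieq\subseteq\liep$. Let $\lieq'$ be the orthogonal complement of $\lieq$ in $\liep$. The space $[\lieq,\lieq']$ lies in $\liek$ and is orthogonal to $\liek$, so it is zero. It follows that the symmetric space $\bar G/\bar K$ is the product of the symmetric spaces tangent to $\lieq$ and $\lieq'$, and that $L$ fixes a point of the second factor. But a maximal split torus acts transitively on a maximal flat. So the second factor is a point, and $L=\bar G$.

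Since $G^0$ is transitive on $X$, this shows that $U$ is transitive, and so $G=UG_{x_0}$. The unipotent radical of $G_{x_0}$ maps to a normal unipotent subgroup of $G/U$, which is trivial. Therefore a maximal reductive subgroup of $G_{x_0}$ maps onto $G/U$, and it is a maximal reductive subgroup of $G$.
\end{proof}

Combining this with \cite[Theorem 3.1(a) and Corollary 3.8]{DP}, we get those results with no assumption on fixed points.

\begin{corollary}\label{cor: DP} {\normalfont Let $\Gamma\leq G$ be an algebraic crystallographic group of $X$. If every simple subgroup of $G$ has real rank at most one, or if $\dim X\leq3$, then $\Gamma$ is virtually polycyclic.}
\end{corollary}

\begin{remark}{\normalfont By Theorem \ref{thm: fixed} and (\ref{eq: triangular}), every algebraic crystallographic action is equivalent to an action on $\R^n$ by triangular polynomial maps of bounded degree. Conversely, a polynomial action of bounded degree factors through an algebraic group \cite{BD}. So the Question, the same question without its hypothesis, and the Auslander conjecture for polynomial actions of bounded degree are all equivalent.}
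\end{remark}

Next, we prove the dimension bound. The notation is that of the introduction.

\begin{theorem}\label{thm: dim} {\normalfont Let $G$ act algebraically on a contractible algebraic manifold $X$, and suppose a maximal reductive subgroup of $G$ fixes $x_0$. Let $\Gamma$ be a finitely generated Zariski dense subgroup of $G$ that acts properly discontinuously on $X$. Then $\Gamma$ has normal subgroups $\Gamma_1\leq\Gamma'$ such that $\Gamma'$ has finite index, $\Gamma_1$ is polycyclic, and $\Gamma'/\Gamma_1$ has a classifying space of dimension at most $\sum_W\beta(W)$.}
\end{theorem}

\begin{proof} Take $\Gamma_1$, $\Gamma'$ and $\bar X$ from Lemma \ref{lem: reduce}. Each nontrivial irreducible constituent of the tangent space of $\bar X$ is one of the $W$, and it occurs at most $a_W$ times. The group $\Gamma'/\Gamma_1$ acts freely and properly discontinuously on the symmetric space belonging to the reduced action. The quotient is a classifying space, and Lemma \ref{lem: morse} applies to it.
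\end{proof}

Finally, we return to cocompact actions.

\begin{theorem}\label{thm: cryst} {\normalfont Let $\Gamma$ be an algebraic crystallographic group, and define $S$ and $T$ from its Zariski closure.
\begin{enumerate}[(a)]
\item $\Gamma$ has a polycyclic normal subgroup of Hirsch length at least
$$\dim T^S+\sum_W a_W-\sum_W(\dim W-1).$$
\item If every $W$ carries an invariant quadratic form of signature $(p,q)$ with $p>4q$, then $\Gamma$ is virtually polycyclic.
\end{enumerate}}
\end{theorem}

\begin{proof} By Theorem \ref{thm: fixed}, a maximal reductive subgroup of the Zariski closure has a fixed point. So $S$ and $T$ are defined, and Theorem \ref{thm: dim} applies. The Hirsch length of $\Gamma_1$ equals $\cd\Gamma_1$, and
$$\dim T=\cd\Gamma'\leq\cd\Gamma_1+\cd(\Gamma'/\Gamma_1)\leq\cd\Gamma_1+\sum_W(a_W+1)(\dim W-1).$$
Since $\dim T=\dim T^S+\sum_Wa_W\dim W$, this proves (a).

For (b), consider the reduced action of $\Gamma'/\Gamma_1$ on $\bar X$. It is cocompact, so $\cd(\Gamma'/\Gamma_1)=\dim\bar X$. Let $\bar a_W$ be the multiplicities in the tangent space of $\bar X$, and let $(p_W,q_W)$ be the signatures. By Lemma \ref{lem: morse}, summing over those $W$ with $\bar a_W\geq1$,
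$$\sum_W\bar a_W(p_W+q_W)\leq\dim\bar X\leq\sum_W(4\bar a_W+1)q_W\leq\sum_W5\,\bar a_Wq_W.$$
As $p_W+q_W>5q_W$, the sums must be empty. Thus $\cd(\Gamma'/\Gamma_1)=0$, and $\Gamma'=\Gamma_1$ is polycyclic.
\end{proof}

A closed aspherical manifold whose fundamental group has an infinite amenable normal subgroup has vanishing $L^2$-Betti numbers \cite{CG}. So part (a) has the following consequence.

\begin{corollary}{\normalfont Let $\Gamma$ be a torsion-free algebraic crystallographic group of $X$. If the number of irreducible summands of the $S$-module $T$, trivial ones included, exceeds $\sum_W(\dim W-1)$, then $\Gamma$ has an infinite polycyclic normal subgroup and all $L^2$-Betti numbers of $\Gamma\backslash X$ vanish.}
\end{corollary}

\end{document}
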